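\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\sO}{\mathsf O}
\newcommand{\sS}{\mathsf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\newcommand{\sF}{\mathsf F}

\begin{document}
\title[Delaunay Triangulations Beyond the Round Sphere]{The Deformation Spaces of Delaunay Triangulations Beyond the Round Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Wu and Zhu proved that the spaces of Delaunay triangulations of the round sphere, and the spaces of simplicial convex polyhedra inscribed in it, are homeomorphic to $SO(3)\times\R^k$. We determine how far these two theorems extend.

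Among closed surfaces of constant curvature, the first holds exactly for the sphere and the projective plane. On every other one, the spaces of Delaunay triangulations modulo isometries have all the homotopy types of finite complexes. Among smooth closed convex surfaces of positive curvature, the second holds exactly for ellipsoids.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Smale \cite{Sm}, the orientation preserving diffeomorphisms of the $2$-sphere form a group with the homotopy type of $SO(3)$. Luo, Wu and Zhu \cite{LWZ} found two finite dimensional counterparts. For a fixed combinatorial type, the Delaunay triangulations of the round sphere form a space homeomorphic to $SO(3)\times\R^k$, and so do the simplicial convex polyhedra inscribed in it. We strengthen each of these theorems to a characterization. Deformation spaces are understood to be nonempty.

\begin{theorem}\label{first}
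On a closed surface of constant curvature, the deformation spaces of Delaunay triangulations all have the homotopy type of the identity component of the isometry group if and only if the curvature is positive.
\end{theorem}

\begin{theorem}\label{second}
Let $\Sigma\subset\R^3$ be a smooth closed convex surface of positive curvature. The deformation spaces of simplicial convex polyhedra inscribed in $\Sigma$ are all of the form $SO(3)\times\R^k$ if and only if $\Sigma$ is an ellipsoid.
\end{theorem}

Throughout, $T=(V,E,F)$ is a simplicial triangulation of a closed connected surface.

\subsection{Delaunay triangulations of surfaces of constant curvature}
Let $M$ be a closed surface, orientable or not, with a fixed metric of constant curvature. Let $G$ be the identity component of its isometry group. A geodesic triangulation is \emph{strictly Delaunay} if each triangle, lifted to the universal cover, is inscribed in a closed disk containing no further vertex. In positive curvature each lifted triangle must also lie in an open hemisphere. Let $X(T)$ be the space of strictly Delaunay triangulations isotopic to a given triangulation $T$ of $M$. Theorem \ref{first} follows from a sharper statement.

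\begin{theorem}\label{main1}
\begin{enumerate}
\item[(a)] If $M$ has positive curvature, every nonempty $X(T)$ is homeomorphic to $SO(3)\times\R^{2|V|-3}$.
\item[(b)] If $M$ is flat or hyperbolic, then for every nonempty finite simplicial complex $Z$ there is a triangulation $T$ of $M$ such that $X(T)/G$ is homotopy equivalent to $Z$.
\end{enumerate}
\end{theorem}

For the sphere, part (a) is the theorem of \cite{LWZ}. The projective plane follows from a version with finite symmetry (Proposition \ref{equiv}), which is a quick consequence of Rivin's work. The main content is part (b). It gives $X(T)\simeq Z$ on any hyperbolic surface and $X(T)\simeq\mathbb T^2\times Z$ on any flat torus.

The closest earlier results are the disconnected examples of \cite{LWZ}, which need a sufficiently thin torus, and the universality theorems of Adiprasito, Padrol and Theran \cite{APT}, which need high dimensions. If the Delaunay condition is dropped, the deformation space has the homotopy type of $G$, as conjectured in \cite{CHHS}. See \cite{EL,LWZ2} for flat tori, \cite{LWZ1,LRWZ} for negative curvature, and Cerf's recent preprint \cite{Ce} for the sphere.

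\subsection{Convex polyhedra inscribed in an ovaloid}
An \emph{ovaloid} is a $C^\infty$ closed convex surface $\Sigma\subset\R^3$ of positive Gauss curvature. For an oriented triangulation $T$ of the sphere, let $Y_\Sigma(T)$ be the space of maps $V\to\Sigma$ whose convex hull has oriented boundary complex $T$. For ellipsoids, Theorem \ref{second} is an affine image of the theorem of \cite{LWZ}. The converse takes the following form.

\begin{theorem}\label{main2}
If an ovaloid $\Sigma$ is not an ellipsoid, there is a triangulation $T$, inscribable in the round sphere, with $H_5(Y_\Sigma(T);\mathbb Z)\ne0$.
\end{theorem}

We do not know whether all homotopy types occur on such a $\Sigma$, and we do not treat convex surfaces with singular or flat points.

\subsection{Connections between the two theorems}
Both proofs use \emph{caps}, which are inscribed polyhedra glued onto a face of a triangulation. A cap fits only if the angles along that face lie in a certain convex set. We construct caps that impose prescribed linear inequalities with any desired precision.

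For Theorem \ref{main1}, caps confine the angles to a thin neighborhood of a chosen polytope. Fixing the metric then adds one quadratic inequality, which is enough to produce any homotopy type. For Theorem \ref{main2}, caps measure angles precisely enough to detect the affine cubic form of $\Sigma$.

\subsection{Organization and acknowledgement}
Section 2 collects facts on angles and circle patterns. Section 3 constructs the caps, and Section 4 proves the main theorems.

Several ingredients are borrowed. The counting in Lemma \ref{basic} goes back to Steinitz's non-inscribable polyhedra \cite{St}, and the use of Hamiltonian cycles as limits of angles to Dillencourt and Smith \cite{DS}. Passing from a packing to a Delaunay decomposition is Thurston's idea. Cauchy's sign counting has been applied to circle packings before, for instance in \cite{BW}. The hypothesis of Lemma \ref{stable} is Robinson's constraint qualification \cite{Ro}.

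\section{Angles and circle patterns on triangulated surfaces}

\subsection{Angles of Delaunay triangulations}
View the universal cover of $M$ conformally as the round sphere, a punctured sphere or a round disk. Delaunay cells are then faces of the convex hull of the lifted vertices, an ideal hyperbolic polyhedron. For an edge $e$, let $\pi x_e$ be the exterior dihedral angle, which is the angle between the two circumcircles at $e$. The $x_e$ at each vertex sum to $2$. Let $L(T)\subset\R^E$ be the affine space defined by these sums.

\begin{theorem}[Rivin \cite{R2}]\label{rivin}
Let $T$ triangulate the sphere. The angles give a homeomorphism from the space of convex polyhedra of type $T$ inscribed in the round sphere, modulo M\"obius transformations, onto the convex set $\cA(T)$ of those $x\in L(T)\cap(0,1)^E$ whose sum along each simple closed dual path, other than those around one vertex, exceeds $2$.
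\end{theorem}

\begin{proposition}\label{equiv}
Let $\Gamma\subset O(3)$ be finite and let $T$ be a $\Gamma$-invariant strictly Delaunay triangulation of the sphere. The $\Gamma$-equivariant members of $X(T)$ form a space homeomorphic to $Z_\Gamma\times\R^k$, where $Z_\Gamma$ is the centralizer of $\Gamma$ in $SO(3)$.
\end{proposition}

\begin{proof}
Members of $X(T)$ are inscribed polyhedra with the origin in their interior \cite{LWZ}. So $X(T)/SO(3)$ is the space of pairs $(x,o)$, where $x\in\cA(T)$ and $o$ is an interior point of the ideal polyhedron $P_x$.

If $x$ is invariant, $\Gamma$ acts on $P_x$ by isometries. A continuous family of representations of a finite group stays in one conjugacy class. Hence we can place $P_x$, continuously over the convex set of invariant $x$, so that $\Gamma$ acts in the given way. The fixed points in the interior of $P_x$ form an open convex subset of the fixed subspace, nonempty by averaging. So the invariant pairs form an open cell.

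The hyperbolic translation from $o$ to the origin commutes with $\Gamma$. It gives an equivariant member of $X(T)$ over each invariant pair, and all others over that pair differ from it by a unique element of $Z_\Gamma$.
\end{proof}

Now let $\chi(M)\le0$. Metrics of constant curvature are taken up to isotopy and scale. They form a Teichm\"uller space of dimension $d\geq1$, and $d-\dim G=-3\chi(M)$. We write $m$ for the class of a metric, in local coordinates in which the given metric is $0\in\R^d$. The uniqueness statements below extend to nonorientable surfaces through the double cover, and so does existence.

\begin{theorem}[Bobenko--Springborn {\cite[Theorem 4]{BS}}; see also \cite{R1,Le}]\label{bs}
A Delaunay cell decomposition and the underlying metric are determined by the combinatorial type and the angles, and depend continuously on the angles. They exist if $x_e\in(0,1)$, the sum at each vertex is $2$, and the sum along every other simple closed dual path in the universal cover exceeds $2$.
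\end{theorem}

\begin{lemma}\label{chart}
Let $T$ be obtained by adding diagonals to a Delaunay cell decomposition. Near this configuration, $x\in L(T)$ is a smooth coordinate system on the space of metrics together with vertex positions, modulo isometries.
\end{lemma}

\begin{proof}
Both spaces have dimension $2|V|-3\chi(M)$. If $x$ is stationary under a variation, the circumcircles of the triangles in one cell agree to first order. Their radii then solve the linearized equations of \cite{BS}. The matrix of these equations is the Hessian of the functional of \cite{BS}, which is positive definite, modulo scaling in the flat case. So the radii, and hence all lengths, are stationary.
\end{proof}

We describe the angles along a triangular face $123$ by its \emph{load} $\delta\in\R^3$, where
\begin{equation}\label{load}
\delta_i=x_{ij}+x_{ik}-1,\qquad x_{ij}=x_{ij}(\delta)=\tfrac12(1+\delta_i+\delta_j-\delta_k).
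\end{equation}

\subsection{Circle patterns}
A \emph{pattern} with nerve $N$ is a family of disks whose centers span a geodesic triangulation $N$, such that adjacent disks are tangent or overlap at an angle less than $\pi/2$. Let $u_e$ be the inversive distance of the two disks of an edge $e$. It is the cosine of the overlap angle, and exceeds $1$ for disjoint disks.

\begin{theorem}[Thurston {\cite[\S13.7]{Th}}, \cite{CL}]\label{thurston}
For $\chi(M)\le0$, a pattern and the underlying metric are determined by $N$ and $u$. Near a pattern, $u$ is a smooth coordinate system on the space of metrics together with families of disks, modulo isometries. A pattern with $u\equiv1$ exists for every $N$.
\end{theorem}

\begin{theorem}[Brooks \cite{Br1,Br2}]\label{brooks}
The surface $M$ has finite packings by arbitrarily small disks whose gaps are curvilinear triangles and quadrilaterals. A ring of four cyclically tangent disks around a gap can be changed arbitrarily little, among such rings, so that finitely many further disks fill the gap leaving only triangles.
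\end{theorem}

The \emph{medial decomposition} of $N$ has a vertex for each edge of $N$, a black triangle for each face, and a white polygon for each vertex. Let $\delta_{f,e}$ be the load of the black triangle $f$ at its vertex $e$. Call $\delta$ \emph{antisymmetric} if $\delta_{f,e}=-\delta_{f',e}$ for the two faces $f,f'$ at each $e$.

\begin{lemma}\label{medial}
If $\delta$ is antisymmetric and $|\delta_{f,e}|<1/9$, the angles $x(\delta)$ belong to a Delaunay decomposition of medial type. Its white circumdisks form a pattern with nerve $N$ and $u_e=\cos\pi\delta_{f,e}$.
\end{lemma}

\begin{proof}
All angles lie in $(1/3,2/3)$ and the vertex sums are $2$. A simple closed dual path in the universal cover either surrounds one vertex or has at least six edges. So Theorem \ref{bs} applies.

At the vertex $e$, the normals of the two white circles differ by $\pi(1+\delta_{f,e})$, which gives $u_e$. For $\delta=0$ we have, by uniqueness, the packing with nerve $N$ and its dual circles. Three disks with pairwise overlap angles in $[0,\pi/2)$ never have collinear centers \cite{Th}. So the centers span a triangulation all along the path $t\delta$, $0\le t\le1$.
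\end{proof}

A function $\sigma$ on edges is \emph{balanced} at a disk $W$ if $\sum\sigma_e\,du_e=0$ for every infinitesimal change of $W$ alone. It is a \emph{stress} if it is balanced at all disks. Since $m$ is a submersion, each nonzero linear form $\xi$ on $\R^d$ gives a nonzero stress $\sigma_e=\xi(\partial m/\partial u_e)$.

\begin{lemma}\label{signs}
Suppose no three disks meet. If $\sigma$ is balanced at $W$ and is not zero on all edges at $W$, it changes sign at least four times around $W$.
\end{lemma}

\begin{proof}
The neighbors meet $\partial W$ in disjoint arcs or points. If there are at most two changes, two points of $\partial W$ outside these sets separate the positive neighbors from the negative ones. Send them to $0$ and $\infty$ and rotate the half-plane $W$ about $0$. Then $du_e$ is positive on one ray and negative on the other, so $\sum\sigma_e\,du_e\neq0$.
\end{proof}

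Cauchy's lemma says that a nonempty finite simple planar graph with signed edges has a vertex with at most two sign changes. We need a version with boundary.

\begin{lemma}\label{quad}
Suppose no three disks meet. Let the nerve contain a triangulated quadrilateral $ACBD$ in which neither diagonal is an edge and every $3$-cycle through $A$ bounds a face. The functions on its interior edges that are balanced at its interior vertices are the multiples of one function $\sigma$, which is positive on all interior edges at $A$.
\end{lemma}

\begin{proof}
The number of interior edges is one more than three times the number of interior vertices, so some $\sigma\ne0$ exists. Add the boundary cycle to its support, and let $H$ be the component containing that cycle. By Lemma \ref{signs} and Cauchy's lemma, $H$ has $n\geq1$ interior vertices.

Give weights to the corners of the bounded faces of $H$. A corner between two interior edges has weight $2$ if their signs differ and $0$ otherwise. Any other corner has weight equal to its number of boundary edges. An interior vertex has total weight at least $8$. A boundary vertex has weight at least $2$, with equality only if there is no sign change there. A face with $k$ sides has weight at most $4(k-2)$, with equality only for a triangle or for a quadrilateral with all weights $2$. By Euler's formula $\sum4(k-2)=8n+8$, so equality holds everywhere.

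Thus there is no sign change at $A$. A quadrilateral face at $A$ with all weights $2$ would be bounded by boundary edges alone, contradicting $n\ge1$. So all faces of $H$ at $A$ are triangles, hence faces of the nerve. Therefore $\sigma$ is nonzero, of one sign, on all interior edges at $A$. As this holds for every nonzero solution, the solutions form a line.
\end{proof}

\section{Caps with prescribed angle constraints}

\subsection{Caps}
A \emph{cap} $Q$ is a triangulated sphere with a distinguished face $123$, its \emph{base}. The vertices $1,2,3$ are its \emph{terminals}. To glue $Q$ onto a face is to replace that face by the other faces of $Q$. For $x\in\cA(Q)$, let $\beta_{ij}=1-x_{ij}$ be the interior angles along the base, and put $\varphi_i=\beta_{ij}+\beta_{ik}$. Then $\varphi_i$ is also the sum of the $x_e$ over the edges at $i$ that are not in the base.

In the next lemma a \emph{realization} is an inscribed convex polyhedron in the case of the sphere, and a strictly Delaunay triangulation when $\chi(M)\le0$.

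\begin{lemma}\label{glue}
Let $T$ be obtained from $T_0$ by gluing caps onto some faces. A realization of $T$ is the same as a realization of $T_0$, with angles $x$, and a point of $\cA(Q)$ for each cap $Q$, such that on each edge $e$ of $T_0$ the base angles of the caps at $e$ sum to less than $x_e$.
\end{lemma}

\begin{proof}
Work with convex hulls, one lift of a cap at a time. Deleting the vertices added in a face leaves a triangular hole, which the new hull fills with that triangle. The part cut off is a convex inscribed polyhedron of type $Q$.

Conversely, an isometry places a polyhedron of type $Q$ on the outer side of the face in exactly one way. Interior dihedral angles add. The union is convex, and keeps all its edges, exactly when the exterior angles along the common face stay positive. The new circumdisks then lie in the union of the disks of that face and its three neighbors, so they lie in the universal cover.
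\end{proof}

Let $U(Q)$ be the set of loads $\delta$ such that $x_{ij}(\delta)>\beta_{ij}$ on all three sides, for some point of $\cA(Q)$. It is open and convex. For the empty cap, which adds nothing, put $U(\emptyset)=\R^3$. We say that $Q$ \emph{enforces} an inequality if it holds on $U(Q)$. Let
$$\cB=\{\delta:|\delta_1|+|\delta_2|+|\delta_3|<1\}.$$

\begin{lemma}\label{basic}
There are caps $\sO,\sS,\sD$ with the following properties.
\begin{enumerate}
\item[(a)] $\sO$ enforces $\delta_1+\delta_2>0$ and $2\delta_2+\delta_3>-1$. Every $\delta\in\cB$ with $\delta_1+\delta_2>0$ lies in $U(\sO)$.
\item[(b)] $\sS$ enforces $\delta_1+\delta_2+\delta_3>0$. Every solution in $\cB$ lies in $U(\sS)$.
\item[(c)] $\sD$ enforces $\delta_1>1/4$, and $(1/4,1/4,0)$ is in the closure of $U(\sD)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an octahedron with base $123$, and let $i'$ be opposite to $i$. Recall that the interior angles of an ideal tetrahedron along one face can be any three positive numbers with sum $1$.

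(a) Form $\sO$ by adding trivalent vertices $a,b,c$ in the faces $13'2'$, $23'1'$, $123'$. To see that $\cA(\sO)\neq\emptyset$, start from the regular octahedron, where $x\equiv1/2$. Use angles $0.4,0.3,0.3$ for $c$, with $0.4$ along $12$. Use $0.1,0.45,0.45$ for $a$ and $b$, with $0.1$ along $13'$ and $23'$.

The nine edges at $a,b,c$ have total angle $6$. Those ending at $3'$ contribute less than $2$, and $a2'$, $b1'$ less than $1$ each. Hence
$$\varphi_1+\varphi_2=2\beta_{12}+\beta_{13}+\beta_{23}>2.$$
It follows that $2\varphi_2+\varphi_3>2$ and $\varphi_1>1/2$. This proves the enforced inequalities.

Since $\cA(\sO)\ne\emptyset$, its closure is defined by the weak forms of Rivin's inequalities. These hold for weight $1$ on a Hamiltonian cycle. They also hold for weight $1/2$ on two triangles and weight $1$ on three disjoint paths that join them and cover all vertices. Use the cycles
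$$1,3,2,c,3',b,1',2',a\qquad\text{and}\qquad 1,2,c,3',b,1',3,2',a,$$
the triangles $12c$ and $31'2'$ with the paths $1a2'$, $23$, $c3'b1'$, and the mirror image of the last choice. They give
$$(\beta_{12},\beta_{13},\beta_{23})=(1,0,0),\ (0,1,1),\ (\tfrac12,1,0),\ (\tfrac12,0,1).$$
These are all the vertices of the section $2\beta_{12}+\beta_{13}+\beta_{23}=2$ of the unit cube. So $\sO$ has base angles below any $x\in(0,1)^3$ with $2x_{12}+x_{13}+x_{23}>2$.

(b) Form $\sS$ by adding trivalent vertices $a,b,c$ in $231'$, $312'$, $123'$. Regular pieces show that $\cA(\sS)\ne\emptyset$, and the same count gives $\varphi_1+\varphi_2+\varphi_3>3$. The triangles $13b$ and $1'2'3'$ with the paths $b2'$, $1c3'$, $32a1'$ give $\beta=(1,\frac12,0)$. Its permutations are all the vertices of the section $\sum\beta_{ij}=3/2$ of the cube. Conclude as in (a).

(c) Take a tetrahedron with base $123$ and apex $4$. Form $\sD$ by gluing on two copies of $\sO$, with terminals $(1,4,3)$ and $(2,1,4)$ in this order. Let $y,y'$ be their values of $\varphi$ at the vertex $1$, and $z,z'$ those at $4$. By (a), $y>1/2$, $y+z>2$ and $2y'+z'>2$. Also $z+z'<2$. Adding gives $\varphi_1\ge y+y'>5/4$.

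For small $t>0$, give the tetrahedron interior angle $2t$ along $12$ and $34$, and $\frac12-t$ along the other edges. Choose the first copy with base angles below $(\frac12+\frac t2,\,2t,\,1-2t)$ along $(14,13,34)$. Choose the second with base angles below $(\frac34,\,\frac12+t,\,\frac t2)$ along $(12,24,14)$. Lemma \ref{glue} realizes $\sD$ with base angles below $(\frac34+2t,\frac12+t,\frac12)$ along $(12,13,23)$. The load of this triple tends to $(\frac14,\frac14,0)$.
\end{proof}

\subsection{Composition of caps}
Color the faces of an octahedron alternately. Take one black face as the base, and glue a cap $Q_i$ onto the other black face at the terminal $i$. Call the result $[Q_1,Q_2,Q_3]$. One terminal of each $Q_i$ is \emph{exposed} as a terminal of the new cap, and any two of the $Q_i$ are \emph{joined} at one terminal.

Call $\delta$ \emph{feasible} if there are loads in the three sets $U(Q_i)$ that have the values $\delta_i$ at the exposed terminals and opposite values at joined terminals.

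\begin{lemma}\label{compose}
Each point of $U([Q_1,Q_2,Q_3])$ is coordinatewise greater than a feasible point. If $\delta\in\cB$ is feasible with all three loads in $\cB$, then $\delta\in U([Q_1,Q_2,Q_3])$.
\end{lemma}

\begin{proof}
The vertex sums of the octahedron say that the two black loads at each vertex are opposite. A base of load $-\delta$ has interior angles $x(\delta)$. With Lemma \ref{glue}, this gives the first claim.

For the octahedron, Rivin's inequalities reduce to $0<x_e<1$ and $\sum x_e<2$ on each black face. They hold when all four loads lie in $\cB$. Applying Lemma \ref{glue} to $\delta-(t,t,t)$, for small $t>0$, gives the second claim.
\end{proof}

All our inequalities have nonnegative coefficients. So those that hold for feasible points are enforced by the composite cap.

\begin{lemma}\label{threshold}
For each dyadic rational $c\in[-3/8,1/2)$ there is a cap $\sK_c$ that enforces $\delta_1>c$ and has $(t,0,0)\in U(\sK_c)$ for all $t>c$ close to $c$.
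\end{lemma}

\begin{proof}
Take $\sK_{1/4}=[\sD,\emptyset,\emptyset]$, with the first terminal of $\sD$ exposed. There are two ways to obtain new values. In both, the terminals not mentioned carry load $0$.

\emph{Addition.} Let $|c|,|c'|,|c+c'|<1/2$. Put $\sK_{c+c'}=[\sS,\sK_c,\sK_{c'}]$, with $\sS$ joined to the first terminals of the other two caps. The load on $\sS$ is near $(c+c',-c,-c')\in\cB$.

\emph{Halving.} Let $0<c<1/2$. Form $[\sO,\sK_c,\emptyset]$, with terminal $2$ of $\sO$ exposed and terminal $3$ joined to the first terminal of $\sK_c$. By Lemma \ref{basic}(a), the exposed load exceeds $(c-1)/2$. For $t$ slightly above this value and small $\eta>0$, the load $(-t+\eta,\,t,\,-c-\eta)$ lies in $\cB\cap U(\sO)$. So this cap serves as $\sK_{(c-1)/2}$.

Halving, followed by two or three additions of $1/4$, turns $c$ into $c/2$ or $c/2+1/4$. Starting from $1/4$, these two steps reach every dyadic number in $(0,1/2)$, and we define $\sK_c$ for such $c$ in this way. Halving $1/4$ gives $-3/8$, and addition gives the remaining values.
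\end{proof}

\begin{proposition}\label{caps}
Let $\mathcal S$ be the empty system, or one of the systems
$$\{w_1\delta_1+w_2\delta_2+w_3\delta_3>0\},\qquad\{\lambda\delta_1+\delta_2>0,\ \mu\delta_1+\delta_3>0\}$$
with positive rational coefficients. There is $r>0$ such that, for all dyadic $\varepsilon\in(0,r)$ and $c_1,c_2,c_3\in(-r,r)$, some cap $Q$ enforces
$$\delta+(\varepsilon,\varepsilon,\varepsilon)\text{ solves }\mathcal S,\qquad\delta_i>c_i\quad(i=1,2,3),$$
and $U(Q)$ contains every solution of these conditions in $(-r,r)^3$.
\end{proposition}

\begin{proof}
A \emph{connector} is a cap whose third terminal is given load $0$. To \emph{attach} connectors $R,R'$ to two terminals of $Q$, form $[Q,R,R']$, joining those terminals to the second terminals of $R,R'$ and exposing the first terminals of $R,R'$. The connector $\sO$ lets a load in $(-1/2,1/2)$ be replaced by any larger one in that interval. Using it where nothing else is wanted, we can attach connectors to any set of terminals in two steps.

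\emph{Shifts.} Let $\sR_c=[\sS,\sO,\sK_c]$. Here $\sS$ is joined to terminal $2$ of $\sO$ and terminal $1$ of $\sK_c$, and terminal $1$ of $\sO$ is exposed. This connector enforces $\delta_1+\delta_2>c$. If $|t|,|t+c|<1/2$, then $(t+c+\eta,-t,0)\in U(\sR_c)$ for small $\eta>0$. So attaching $\sR_c$ raises a load $t$ by more than $c$, and the excess can be arbitrarily small.

\emph{Two inequalities at once.} For small $|\tau|$, the point $(\frac38+\tau,-\frac38-\tau,-\frac14+2\tau)$ is a limit of points of $\cB\cap U(\sO)$. Attach $\sR_{-3/8},\sR_{3/8},\sR_{1/4}$ to the terminals of $\sO$. The result enforces
\begin{equation}\label{wedge}
\delta_1+\delta_2>0,\qquad2\delta_2+\delta_3>0,
\end{equation}
and allows loads arbitrarily near $(\tau,-\tau,2\tau)$. Each small solution of \eqref{wedge} is coordinatewise greater than such a point. So after attaching $\sO$ to all terminals we have a cap that \emph{realizes} \eqref{wedge}. By this we mean that it enforces the system and allows all its solutions near $0$.

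\emph{Rational coefficients.} Call $\lambda>0$ a \emph{gain} if some connector realizes $\delta_1+\lambda\delta_2>0$. Then $1$ is a gain, and gains are closed under products and inverses. Joining terminal $1$ of the cap for \eqref{wedge} to the empty cap, and attaching $\sO$ to terminal $2$, shows that $2$ is a gain.

If $\lambda$ and $\mu$ are gains, attaching suitable connectors to the cap for \eqref{wedge} and renumbering gives a cap $\sF_{\lambda,\mu}$ that realizes the second system of the statement. Now form $[\sF_{\lambda,\mu},\sS,\sO]$, with terminals $2$ and $3$ of $\sF_{\lambda,\mu}$ both leading to $\sS$, one of them through $\sO$. This shows that $\lambda+\mu$ is a gain. So every positive rational is a gain. Attaching connectors to $\sS$ realizes the first system.

\emph{Thresholds.} Form $[\sF_{1,1},\sO,\sK_c]$, with terminal $1$ of $\sF_{1,1}$ exposed, $\sO$ attached to its terminal $2$, and its terminal $3$ joined to terminal $1$ of $\sK_c$. This connector enforces $\delta_1+\delta_2>0$ and $\delta_1>c$. It allows all solutions $(\delta_1,\delta_2,0)$ when $|\delta_1|,|\delta_2|,|c|$ are below an absolute constant.

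Finally, take a cap realizing $\mathcal S$. At terminal $i$ attach first $\sR_{-\varepsilon}$ and then this connector with $c=c_i$.
\end{proof}

\section{Proof of the Main Theorems}

\subsection{Level sets in convex sets}
Let $\cC$ be a convex set and $g$ a smooth map from a neighborhood of its closure to $\R^d$. Call $(\cC,g)$ \emph{regular} if $dg_p(\cC-p)$ is a neighborhood of $0$ for every $p\in\cC\cap g^{-1}(0)$.

\begin{lemma}\label{stable}
Let $(\cC,g)$ be regular, with $\cC$ compact. If a convex set $\cC'$ is close enough to $\cC$ in Hausdorff distance and $g'$ is close enough to $g$ in $C^1$, then $(\cC',g')$ is regular and $\cC'\cap g'^{-1}(0)\simeq\cC\cap g^{-1}(0)$.
\end{lemma}

\begin{proof}
Call the two zero sets $Z_0$ and $Z_0'$. By compactness, $Z_0'$ lies in a small neighborhood of $Z_0$. Also there are $c>0$ and finitely many $q_j\in\cC$ such that, for $p$ in a fixed neighborhood of $Z_0$, the convex hull of the $dg_p(q_j-p)$ contains the ball of radius $2c$. Choose $q_j'\in\cC'$ near $q_j$. The hull of the vectors $v_j=dg'_p(q_j'-p)$ then contains the ball of radius $c$, which proves regularity.

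Along the flow
$$\dot p=\sum_j\max\{0,-\langle g'(p),v_j\rangle\}\,(q_j'-p)$$
we have $\frac{d}{dt}|g'|^2\le-2c^2|g'|^2$, and the speed is $O(|g'|)$. So each $p\in\cC'$ near $Z_0$ flows to a point of $Z_0'$ at distance $O(|g'(p)|)$, lying in the convex hull of $p$ and the $q_j'$. This defines a retraction onto $Z_0'$ of the part of $\cC'$ in a fixed neighborhood of $Z_0$. The same holds for $(\cC,g)$.

Nearest point projections onto $\cC$, and onto a large compact convex subset of $\cC'$, move points little. Followed by the retractions, they give maps $Z_0'\to Z_0$ and $Z_0\to Z_0'$ that move points little. Both compositions are homotopic to the identity, by retracting straight segments.
\end{proof}

\begin{lemma}\label{polytope}
For every nonempty finite complex $Z$ there are $k\ge2$, $\kappa\in(0,1)$ and a polytope $P\subset\{h\in\R^k:|h|^2<2\}$ such that the pair $(P\times[\kappa,2],\,s-|h|^2)$ is regular and
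$$\{h\in P:|h|^2\ge\kappa\}\simeq Z.$$
The facet normals of $P$ may be taken from any dense set of directions.
\end{lemma}

\begin{proof}
Let $\Omega\simeq Z$ be a compact domain with smooth boundary in the unit sphere of some $\R^k$. Let $h$ lie in the convex hull of $\Omega$, and let $\hat h\in\Omega$ be nearest to $h$. Then $\hat h$ maximizes $\langle h,\cdot\rangle$ on $\Omega$, so $\langle h,\hat h-h\rangle\ge0$ and $|\hat h-h|^2\le1-|h|^2$.

If $|h|^2\geq\kappa$ and $\kappa$ is near $1$, then $\hat h$ is unique and continuous in $h$. Moreover $\langle h,\hat h-h\rangle=0$ only if $h$ is a convex combination of maximizers, that is, $h=\hat h$. So the segments from $h$ to $\hat h$ deform this part of the hull onto $\Omega$, and they show that the pair is regular for the hull. Approximate the hull by a polytope and apply Lemma \ref{stable}.
\end{proof}

\subsection{Surfaces of constant curvature}

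\begin{proof}[Proof of Theorem \ref{main1}]
Part (a) is Proposition \ref{equiv} for $\Gamma=\{I\}$ and $\Gamma=\{\pm I\}$, with $k$ found by counting dimensions. For (b), take $P$ and $\kappa$ from Lemma \ref{polytope}. Put $h_0=0$. We may assume that each facet normal is a linear form $\sum_{i=1}^k\alpha_i(h_i-h_{i-1})$ with distinct nonzero rational $\alpha_i$.

\medskip\noindent\emph{Step 1: a triangulated quadrilateral that encodes $P$.}
We build a triangulation $N_0$ and assign to each vertex $v$ a linear function $h(v)$ of $h\in\R^k$. Start with a vertex $A$ joined to all vertices of a path $p_0,\dots,p_{k+1}$, called the \emph{front}. Put $h(p_i)=h_i$ for $1\le i\le k$, and assign $0$ to $A,p_0,p_{k+1}$. The edges $Ap_1,\dots,Ap_k$ are the \emph{inputs}.

A \emph{move} at $i\in\{1,\dots,k-1\}$, with rational parameter $\mu\ne0,1$, adds a vertex $p'$ beyond the front. It is joined to the current $p_{i-1},p_i,p_{i+1}$, and
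\begin{equation}\label{relation}
h(p')=h(p_i)+\mu\,\big(h(p_{i+1})-h(p_i)\big).
\end{equation}
Then $p'$ replaces $p_i$ in the front. A second move at $i$, with parameter $\mu/(\mu-1)$, restores the values on the front.

For each facet of $P$, make the moves at $i=k-1,\dots,1$ with $\mu=\alpha_{i+1}/\alpha_i$. The difference of values along the first edge of the front is then a nonzero multiple of the facet normal. Restore the values and go on to the next facet. At the end, join a vertex $B$, with value $0$, to the whole front.

The result is a triangulated quadrilateral $Ap_0Bp_{k+1}$ in which every $3$-cycle through $A$ bounds a face. A function on its vertices that vanishes on the boundary and satisfies all the relations \eqref{relation} is $v\mapsto h(v)$ for a unique $h\in\R^k$.

\medskip\noindent\emph{Step 2: a pattern on $M$ that contains $N_0$.}
Let $r_0\le1/9$ serve as $r$ in Proposition \ref{caps} for the empty system. All overlap angles below are less than $\pi r_0$, and so small that no three disks meet.

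Take a packing from Theorem \ref{brooks}, fine enough that the nerves below are simplicial. In each quadrilateral gap, name the sides left, top, right and bottom. Following Brooks, insert the disk that touches the left side, the top side and a third side. It becomes the left or the top side of a smaller quadrilateral. Repeat, and stop if a disk touches all four sides.

One side cannot be replaced forever. So if the process does not stop, some two consecutive disks $W,W'$ are the left and top sides of the remaining gap. Each touches exactly three earlier disks. By Lemma \ref{signs}, three inversive distances of a disk can be varied freely. Move $W$ and then $W'$ so that the ring around the gap stays tangent, while their three other contacts become slight overlaps. By Theorem \ref{brooks}, a further small change of the ring lets us fill the gap. After a M\"obius transformation near the identity, this change moves only $W$ and $W'$.

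We now have a pattern on $M$. Each overlapping edge has an end at which at most two edges overlap. By Lemma \ref{signs}, no nonzero stress is supported on these edges. Hence some tangent edge $AB$ has
\begin{equation}\label{AB}
\partial m/\partial u_{AB}\ne0.
\end{equation}
Enlarge all disks except $A$ and $B$ slightly, so that all other edges overlap and \eqref{AB} still holds. Call these other edges \emph{old}. Let $ABC$ and $ABD$ be the faces at $AB$.

Adding the edge $AB$ to $N_0$ gives a triangulated sphere. Its Koebe packing has no nonzero stress, by Lemma \ref{signs} and Cauchy's lemma. So it can be deformed continuously to separate its disks $A$ and $B$ while keeping all other tangencies.

On $M$, shrink the disk $A$ by a small amount $t$, and use a M\"obius chart in which $\partial A$ and $\partial B$ are concentric. Let $C_1$ and $D_1$ be the disks in the gap that touch $A,B,C$ and $A,B,D$. Place the deformed packing of $N_0$ in the annulus with $p_0=C_1$, and continue from $p_{k+1}$ toward $D_1$ by a chain of disks touching $A$ and $B$. The angle from $p_{k+1}$ to $D_1$, divided by the angle of one step of the chain, is continuous in $t$ and tends to infinity as $t\to0$. So for some arbitrarily small $t$ it is an integer and the chain ends at $D_1$.

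Let $N$ be the nerve of the resulting pattern. Its \emph{new} edges, those inside $ACBD$, are tangent. Let $\sigma$ be given by Lemma \ref{quad} for this quadrilateral. Every stress restricts to a multiple of $\sigma$, so there is $c\in\R^d$ with
\begin{equation}\label{new}
\partial m/\partial u_e=\sigma_e\,c\qquad\text{for all new edges }e.
\end{equation}

We claim that $c\ne0$. Otherwise some infinitesimal motion of the disks, in the fixed metric, changes $u_e$ on one input and on no other edge of $N$. Restrict it to the disks present before the insertion. By \eqref{AB} it does not change $u_{AB}$ either, so by Theorem \ref{thurston} we may assume that it fixes those disks. Then only disks inside $ACBD$ move, and $\sum\sigma_e\,du_e=0$. This contradicts $\sigma>0$ on the inputs.

The vectors $\partial m/\partial u_e$ of the old edges span $\R^d$. Otherwise $\sigma$ itself would be a stress, although it has no sign change at $A$. Choose old edges $e_1,\dots,e_d$ whose vectors form a basis, and call them \emph{free}. No disk has only free edges, since changing its radius gives a linear relation among the vectors of its edges.

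\medskip\noindent\emph{Step 3: the equation $m=0$.}
For each edge $e$ of $N$, choose an adjacent face $f_e$, and let $\pi\delta^0_e$ be the overlap angle. Fix positive rationals $a_e$ for the edges of $N_0$, and $\rho>0$. For $(h,s)\in\R^k\times\R^d$ define an antisymmetric load $\delta(h,s)$ by
$$
\delta_{f_e,e}=\begin{cases}
\rho\,a_e\,(h(v)-h(v'))&\text{if $e=vv'$ is an interior edge of $N_0$},\\
\delta_e^0+\rho^2s_j&\text{if }e=e_j,\\
\delta_e^0&\text{otherwise}.
\end{cases}
$$
In the first case $vv'$ is directed along the boundary of $f_e$, for a fixed orientation of $N_0$.

By Lemma \ref{medial} and Theorem \ref{thurston}, the metric with medial angles $x(\delta(h,s))$ is $m(u)$, where $u_e=\cos\pi\delta_{f_e,e}$. On tangent edges the cosine has no linear term. So by \eqref{new}, as $\rho\to0$,
$$\rho^{-2}\Lambda^{-1}m\ \longrightarrow\ s-q(h)\,b,\qquad q(h)=\sum_{e=vv'\in N_0}\sigma_ea_e^2\,(h(v)-h(v'))^2,$$
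in $C^1$ on compact sets. Here $\Lambda$ is the invertible matrix with columns $-\pi\sin(\pi\delta_{e_j}^0)\,\partial m/\partial u_{e_j}$, and $b=\frac{\pi^2}2\Lambda^{-1}c\ne0$. After renumbering, and reversing $s_1$ if necessary, $b_1>0$. Put
$$J=[\kappa b_1,2b_1]\times[-3|b|,3|b|]^{d-1}.$$

By Lemma \ref{polytope}, the pair $(P\times J,\,s-|h|^2b)$ is regular and its zero set is homotopy equivalent to $Z$. Choose $a_e$ close to $\sigma_e^{-1/2}$ on the inputs and close to $0$ elsewhere, so that $q$ is close to $|h|^2$. Then choose $\rho$ small. By Lemma \ref{stable}, $(P\times J,m)$ is regular and its zero set is homotopy equivalent to $Z$.

Triangulate each white polygon of the medial decomposition by diagonals from a vertex that is not free, and call the result $T_0$. Let $\cC_0\subset L(T_0)$ be the set of angles $x(\delta(h,s))$ for $(h,s)\in P\times J$, extended by $0$ on the diagonals. It is an affine copy of $P\times J$. For small $\rho$ it lies in the chart of Lemma \ref{chart}, where $m$ is a smooth function of $x$. Thus $(\cC_0,m)$ is regular and $\cC_0\cap m^{-1}(0)\simeq Z$.

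\medskip\noindent\emph{Step 4: the caps.}
Assign a system $\mathcal S_f$ to each face $f$ of $N$. Outside $N_0$ it is empty. If $f$ carries a relation \eqref{relation}, the loads $\delta_f(h,s)$ lie on a rational line whose direction has nonzero entries of both signs. Let $\mathcal S_f$ be the system of two inequalities from Proposition \ref{caps}, with terminals suitably numbered, for which this line is the set of equality. On the other faces of $N_0$, let $\mathcal S_f$ be
\begin{equation}\label{flux}
\sum_{e\subset f}\delta_{f,e}/a_e>0.
\end{equation}
On a face with a relation, \eqref{flux} is a combination of the two inequalities with positive coefficients.

Let $[l_e,l_e']$ be the range of $\delta_{f_e,e}$ on $\cC_0$, and let $f_e'$ be the other face at $e$. We may take $\rho$ so small that these ranges lie in $(-r,r)$ for the constants $r$ of both adjacent faces. For small dyadic $\varepsilon>0$, Proposition \ref{caps} gives caps $Q_f$ for the systems $\mathcal S_f$. We choose the threshold for $\delta_{f_e,e}$ in $(l_e-\varepsilon,l_e)$, and that for $\delta_{f_e',e}$ in $(-l_e'-\varepsilon,-l_e')$. Put
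$$\cC_\varepsilon=\{x\in L(T_0):x>0,\ \delta_f\in U(Q_f)\text{ for all black triangles }f\}.$$

These sets are convex and uniformly bounded. We claim that they converge to $\cC_0$ as $\varepsilon\to0$. A point of $\cC_0$ satisfies the open conditions $\delta_f\in U(Q_f)$. Its diagonal angles can be made slightly positive within $L(T_0)$, because the medial graph is connected and not bipartite. So $\cC_0$ lies in the closure of $\cC_\varepsilon$.

Conversely, let $x$ be a limit of points of $\cC_\varepsilon$ as $\varepsilon\to0$. It satisfies the weak form of each $\mathcal S_f$, together with
$$\delta_{f_e,e}\ge l_e,\qquad\delta_{f_e',e}\ge-l_e',\qquad\delta_{f_e,e}+\delta_{f_e',e}\le0.$$
The last sum is minus the total angle of the diagonals at $e$. If $l_e=l_e'$, all three inequalities are equalities. In particular the loads vanish on the boundary of $N_0$.

Now add the weak forms of \eqref{flux} over the faces of $N_0$. Each interior edge contributes at most $0$, so equality holds at every such edge and in every $\mathcal S_f$. Since each diagonal has an end that is not free, all diagonal angles vanish and $\delta$ is antisymmetric. On $N_0$, the numbers $\delta_{f,e}/(\rho a_e)$ are the differences of a function on vertices that vanishes on the boundary and satisfies \eqref{relation}. So $\delta=\delta(h,s)$ for some $(h,s)$. The bounds $l_e,l_e'$ imply $s\in J$ and all facet inequalities of $P$. Hence $x\in\cC_0$, which proves the claim.

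Fix a small $\varepsilon$. By Lemma \ref{stable}, $\cC_\varepsilon\cap m^{-1}(0)\simeq Z$. By Lemma \ref{chart} and the uniqueness in Theorem \ref{bs}, this set is the part of $X(T_0)/G$ on which all the caps fit. Let $T$ be $T_0$ with these caps glued on. By Lemma \ref{glue}, $X(T)/G$ is an open subset of
$$\big(\cC_\varepsilon\cap m^{-1}(0)\big)\times\prod_f\cA(Q_f)$$
whose fibers over the first factor are nonempty and convex. A partition of unity gives a section, and the space deformation retracts onto it along the fibers. So $X(T)/G\simeq Z$.
\end{proof}

\subsection{Ovaloids}
Let $\Sigma$ be an ovaloid. For distinct $p,q\in\Sigma$, let $\ell_p(q)\in T_p\Sigma$ be the tangential part of $q-p$ divided by the height of $q$ above $T_p\Sigma$. The map $\ell_p$ sends plane sections through $p$ to lines. We measure angles in $T_p\Sigma$ by the second fundamental form, which makes them affinely invariant.

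If $p$ is a vertex of a convex polyhedron inscribed in $\Sigma$, then $\ell_p$ maps its neighbors to the vertices of a convex polygon. Let $\pi x_{p,e}$ be the exterior angle of this polygon at the edge $e$. These numbers lie in $(0,1)$ and sum to $2$ at each vertex, and interior angles add under gluing. However, the two ends of an edge may now have different angles.

Write $\Sigma$ near a point, in affine coordinates, as the graph of a function $f$ on $\R^2=\mathbb C$ with $\operatorname{Hess}f(0)=I$. For orthonormal vectors $\tau,\nu$ put $\Psi(\tau)=f_{\tau\tau\tau}(0)-3f_{\tau\nu\nu}(0)$. This is four times the trace-free part of the third derivative, a multiple of the affine cubic form. It is odd in $\tau$ and invariant under rotation by $2\pi/3$.

\begin{lemma}\label{ends}
Consider inscribed convex polyhedra with vertices within $O(r)$ of the origin, where $r\to0$.
\begin{enumerate}
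\item[(a)] The signed angles of a tetrahedron differ by $O(r)$ from those of the ideal tetrahedron spanned by the projections of its vertices to $\mathbb C$.
\item[(b)] If $e=pq$ has projected length $l$, then $x_{q,e}-x_{p,e}=O(l)$. Suppose further that the direction from $p$ to $q$ tends to $\tau$, and that at $p$ the normals of the two adjacent plane sections make angles tending to $\pm\pi/3$ with $\tau$. Then
$$x_{q,e}-x_{p,e}=\frac{\sqrt3}{12\pi}\,\Psi(\tau)\,l+o(l).$$
\item[(c)] An inscribed copy of $\sK_c$ of diameter $l$, with $0<c<1/2$, has $\varphi_1\ge1+c-O(l)$, uniformly in $c$. Here $\varphi_1$ is computed from the angles at the terminal $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $f$ from the relevant disk to the plane with Hessian $I+O(r)$. In these coordinates
$$\ell_p(q)=\frac{q-p}{f(q)-f(p)-df_p(q-p)}.$$
This is the inversion $2(q-p)/|q-p|^2$ followed by a map whose derivative is $I+O(r)$. Such a map turns every chord by $O(r)$.

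(b) After a linear change that is $I+O(r)$, we may assume $\operatorname{Hess}f(p)=I$. Write $q=p+l\tau$. Parametrize the planes through $p$ and $q$ by their slope $y$ in the direction $\nu$. Put
$$a_p=\frac{f(q)-f(p)}l-f_\tau(p),\qquad a_q=\frac{f(q)-f(p)}l-f_\tau(q).$$
At $z\in\{p,q\}$ the section has normal covector $(a_z,\,y-f_\nu(z))$. In the metric dual to $H=\operatorname{Hess}f(z)$, its angle with the edge is $\arctan((y-y_z)/s_z)$, where
$$y_z=f_\nu(z)+a_zH_{\tau\nu}/H_{\tau\tau},\qquad s_z=|a_z|\sqrt{\det H}/H_{\tau\tau}.$$
Taylor expansion at $p$ gives $a_p=\frac l2+\frac{l^2}6f_{\tau\tau\tau}+O(l^3)$ and $-a_q=\frac l2+\frac{l^2}3f_{\tau\tau\tau}+O(l^3)$. Hence
$$\frac{y_q-y_p}{s_p}=O(l^2),\qquad\frac{s_q}{s_p}=1-\frac l6\,(f_{\tau\tau\tau}-3f_{\tau\nu\nu})+O(l^2).$$
So an angle $\phi$ at $p$ becomes $\phi+\frac l6(f_{\tau\tau\tau}-3f_{\tau\nu\nu})\sin\phi\cos\phi+O(l^2)$ at $q$, uniformly in $\phi$. The exterior angle at $e$ is the difference of two such angles, which gives both claims.

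(c) The inequalities for $\sO,\sS,\sD$ were derived from the vertex sums, the bounds $0<x_e<1$, and the equality of the angles at the two ends of an edge. By (b) they hold with errors $O(l)$. Composition adds no error: the values of $\varphi$ at two joined terminals sum to less than $2$, and the value at an exposed terminal is at most that of the composite cap.

Addition adds the errors of its inputs, and halving halves the error of its input, each up to $O(l)$. So each of the steps $c\mapsto c/2$ and $c\mapsto c/2+1/4$ replaces an error $\eta$ by at most $\eta/2+O(l)$. The error therefore stays $O(l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By the theorem of Maschke, Pick and Berwald \cite{NS}, a nondegenerate surface whose cubic form vanishes identically is a quadric. So we can choose the origin on $\Sigma$, and rotate the coordinates, so that $\Psi$ has the same value $\Psi_0>0$ at the three cube roots of unity $\omega_i$.

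\medskip\noindent\emph{Step 1: the triangulation.}
Fix a small $r>0$ and a dyadic $c\in(\frac13-r^2,\frac13)$. In $\mathbb C$, take the points $v=0$ and $w_i=\omega_i$. At each $w_i$ add two points that form with it a tiny equilateral triangle $\Delta_i$, symmetric about the outward ray from $w_i$.

The sides of $\Delta_i$ at $w_i$ are tangent to the circles through $v,w_i,w_j$. So the three triangles $vw_iw_j$ are strictly Delaunay, and $v$ has degree three. Each $\Delta_i$ is a face, and its angles $x_e$ tend to $2/3$ as its size tends to $0$. Turn each $\Delta_i$ very slightly about $w_i$, by the same angle. Then the three outermost points $z_i\in\Delta_i$ span a face. A further small perturbation gives a simplicial polyhedron inscribed in the round sphere.

Glue onto each $\Delta_i$ the cap $[\sK_c,\sK_c,\sK_c]$, with the first terminals exposed. It allows a load $(t,t,t)$ with $t<1/3$, so it fits if $\Delta_i$ is small enough. The resulting triangulation $T=T_r$ is inscribable in the round sphere.

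\medskip\noindent\emph{Step 2: a forbidden position.}
Put $z_1,z_2,z_3$ at the points of $\Sigma$ above the $r\omega_i$. Choose the cyclic order for which the orientation places the polyhedron on the small side of their plane. We claim that for small $r$ no member of $Y_\Sigma(T_r)$ has these three vertices.

Suppose there is one for each $r$ in a sequence tending to $0$. It has diameter $O(r)$. Delete the three caps. By Lemma \ref{ends}(b,c), any two of the interior angles along $\Delta_i$ sum to at most $\frac23+O(r)$. The same holds in the tetrahedron spanned by $\Delta_i$ and $z_j$, for $j\ne i$. By Lemma \ref{ends}(a), this tetrahedron is asymptotically regular, with the same orientation for both choices of $j$.

Rescale the projection by $1/r$, so that the $z_i$ are fixed points. For a suitable M\"obius map $\mu_r$ taking the cube roots of unity to the vertices of $\Delta_i$, both points $\mu_r^{-1}(z_j)$, $j\neq i$, then tend to $\infty$. Their images are distinct, so $\mu_r$ converges to the constant $z_i$, locally uniformly on $\mathbb C$, and its pole tends to $\infty$. Thus $\Delta_i$ is asymptotically equilateral, and before rescaling its diameter is $o(r)$.

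The plane of $\Delta_i$ therefore cuts from $\Sigma$ a piece of diameter $o(r)$, and this piece contains the vertices of the cap. Applying Lemma \ref{ends}(c) again, at the vertex $w_i$, gives
\begin{equation}\label{upper}
x_{w_i,\,vw_i}\le2-(1+c)+o(r)=\tfrac23+o(r).
\end{equation}

The three angles at $v$ sum to $2$. So the tetrahedron $vw_1w_2w_3$ is asymptotically regular, and the rescaled point $v$, being bounded, tends to $0$. Now the second part of Lemma \ref{ends}(b) applies to the three edges $vw_i$, and gives
$$\sum_ix_{w_i,\,vw_i}=2+\frac{\sqrt3}{4\pi}\,\Psi_0\,r+o(r).$$
This contradicts \eqref{upper}. From now on fix an $r$ for which the claim holds.

\medskip\noindent\emph{Step 3: a cycle around that position.}
Let $P_0$ be a realization of $T$ in the round sphere with no four vertices coplanar. Let $\Phi$ be an orientation preserving conformal diffeomorphism from the round sphere to $\Sigma$ with its second fundamental form. We claim that $\Phi\gamma(P_0)\in Y_\Sigma(T)$ for all $\gamma\in PSL(2,\mathbb C)$ outside a compact set.

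Let $\gamma_n\to\infty$. After passing to a subsequence, $\gamma_n$ is a convergent sequence of M\"obius maps followed by similarities with ratios $\lambda_n\to0$, in a fixed stereographic coordinate. Before the similarities, the vertices converge to distinct points $\zeta_q$ forming a M\"obius image of $P_0$. At most one of them is $\infty$. If $\zeta_p$ is finite, then
$$\lambda_n\,\ell_p(q)\ \longrightarrow\ 1/(\bar\zeta_q-\bar\zeta_p)$$
up to a fixed similarity, the limit being $0$ when $\zeta_q=\infty$. The orientation of four vertices $p,q,q',q''$ is that of the triangle $\ell_p(q),\ell_p(q'),\ell_p(q'')$. So for large $n$ all quadruples are oriented as in $P_0$, which proves the claim.

Identify the space of triples of distinct points of $\Sigma$ with $PSL(2,\mathbb C)\cong SO(3)\times\R^3$, by applying $\Phi\gamma$ to the vertices $z_1,z_2,z_3$ of $P_0$. By Step 2, evaluation at these three vertices maps $Y_\Sigma(T)$ into the complement of a point. By the claim, this map has a section over $SO(3)\times S$ for a large sphere $S\subset\R^3$. The $5$-cycle $SO(3)\times S$ separates the omitted point from infinity, so it is not a boundary in the complement of that point. Its lift is therefore nonzero in $H_5(Y_\Sigma(T);\mathbb Z)$.
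\end{proof}

\begin{thebibliography}{99}

\bibitem{APT} K. Adiprasito, A. Padrol and L. Theran, \emph{Universality theorems for inscribed polytopes and Delaunay triangulations}, Discrete Comput. Geom. 54 (2015), 412--431.

\bibitem{BS} A. Bobenko and B. Springborn, \emph{Variational principles for circle patterns and Koebe's theorem}, Trans. Amer. Math. Soc. 356 (2004), 659--689.

\bibitem{BW} F. Bonsante and M. Wolf, \emph{Projective rigidity of circle packings}, arXiv:2307.08972.

\bibitem{Br1} R. Brooks, \emph{On the deformation theory of classical Schottky groups}, Duke Math. J. 52 (1985), 1009--1024.

\bibitem{Br2} R. Brooks, \emph{Circle packings and co-compact extensions of Kleinian groups}, Invent. Math. 86 (1986), 461--469.

\bibitem{Ce} J. Cerf, \emph{A proof of Cairns' conjecture about geodesic triangulations of the 2-sphere}, arXiv:2609.10586.

\bibitem{CL} B. Chow and F. Luo, \emph{Combinatorial Ricci flows on surfaces}, J. Differential Geom. 63 (2003), 97--129.

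\bibitem{CHHS} R. Connelly, D. Henderson, C.-W. Ho and M. Starbird, \emph{On the problems related to linear homeomorphisms, embeddings, and isotopies}, in Continua, Decompositions, Manifolds, Univ. Texas Press, 1983, 229--239.

\bibitem{DS} M. Dillencourt and W. Smith, \emph{Graph-theoretical conditions for inscribability and Delaunay realizability}, Discrete Math. 161 (1996), 63--77.

\bibitem{EL} J. Erickson and P. Lin, \emph{Planar and toroidal morphs made easier}, arXiv:2106.14086.

\bibitem{Le} G. Leibon, \emph{Characterizing the Delaunay decompositions of compact hyperbolic surfaces}, Geom. Topol. 6 (2002), 361--391.

\bibitem{LRWZ} Y. Luo, Z. Rao, T. Wu and X. Zhu, \emph{Spaces of geodesic triangulations are cells}, arXiv:2204.10833.

\bibitem{LWZ} Y. Luo, T. Wu and X. Zhu, \emph{The deformation space of Delaunay triangulations of the sphere}, Pacific J. Math. 323 (2023); arXiv:2202.06402.

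\bibitem{LWZ1} Y. Luo, T. Wu and X. Zhu, \emph{The deformation space of geodesic triangulations and generalized Tutte's embedding theorem}, Geom. Topol. 27 (2023).

\bibitem{LWZ2} Y. Luo, T. Wu and X. Zhu, \emph{The deformation spaces of geodesic triangulations of flat tori}, Algebr. Geom. Topol. 24 (2024).

\bibitem{NS} K. Nomizu and T. Sasaki, \emph{Affine Differential Geometry}, Cambridge Univ. Press, 1994, Chapter II.

\bibitem{R1} I. Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. 139 (1994), 553--580.

\bibitem{R2} I. Rivin, \emph{A characterization of ideal polyhedra in hyperbolic 3-space}, Ann. of Math. 143 (1996), 51--70.

\bibitem{Ro} S. M. Robinson, \emph{Stability theory for systems of inequalities, II}, SIAM J. Numer. Anal. 13 (1976), 497--513.

\bibitem{Sm} S. Smale, \emph{Diffeomorphisms of the 2-sphere}, Proc. Amer. Math. Soc. 10 (1959), 621--626.

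\bibitem{St} E. Steinitz, \emph{\"Uber isoperimetrische Probleme bei konvexen Polyedern}, J. Reine Angew. Math. 159 (1928), 133--143.

\bibitem{Th} W. Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1980.

\end{thebibliography}

\end{document}
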